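\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\La}{\Lambda}
\newcommand{\phz}{\varphi}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Res}{Res}
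\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nilp}{Nilp}

\title{A normal form for Kisin modules with descent data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caraiani and Levin that the stack $Y^{\mu,\tau}$ of Kisin modules with tame descent datum $\tau$ and $p$-adic Hodge type $\leq\mu$ is smoothly equivalent to a parahoric local model $M(\mu)$ for $\Res_{K/\Qp}\GL_n$. We show that the matrix of Frobenius can locally be moved, in exactly one way, into a finite-dimensional linear space of polynomial matrices. The top of the local model diagram is then a union of open subsets of $M(\mu)\times\mathbb{A}^D$. This gives algebraicity and smoothness together, modulo all powers of $p$ at once.
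\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a $p$-adic field $K$. In his work on flat deformation rings, Kisin \cite{Kisin} found that moduli spaces of Breuil--Kisin modules for $K$ have the same singularities as certain local models of Shimura varieties. Pappas and Rapoport \cite{PR} made these moduli spaces into formal algebraic stacks and expressed the relationship by a local model diagram. Caraiani and Levin \cite{CL} then allowed a tame descent datum $\tau$. They showed that its effect is to replace maximal level by a parahoric level read off from $\tau$. Their diagram and its variants are used in the study of potentially crystalline deformation rings and of moduli of Galois representations \cite{CEGS,LLHLM,LHMM}.

The proof in \cite{CL} has two separate halves. Algebraicity is reduced to two representability theorems of \cite{PR} and to a theorem on thickenings of schemes. Formal smoothness is proved by lifting the isotypic pieces of a Kisin module along square-zero extensions.

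The other known approach is \emph{straightening}. It goes back to \cite[Proposition 2.2]{PR} and is developed in \cite{LLHLM,Bartlett,LHMM,Hjelle}. One writes the stack as a quotient of part of a loop group by $\phz$-conjugation. Modulo a fixed power of $p$, a sufficiently deep congruence subgroup has the same orbits for $\phz$-conjugation as for translation. The quotient by translation is then represented by a torsor over an affine Grassmannian. The depth required grows with the power of $p$. To recover the diagram of \cite{CL}, whose level is fixed, one must still descend from these auxiliary quotients and show that the result is a scheme.

In this paper we replace these steps by writing down open charts at the fixed level. We prove the following statement, in which $\tau$ is any tame principal series type of dimension $n$, $\mu$ is any cocharacter of $\Res_{K/\Qp}\GL_n$, and $E$ is the Eisenstein polynomial of a uniformizer of $K$. There is no restriction on $p$ or $K$.

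\begin{thm}\label{main}
Suppose that the entries of $\mu$ lie in $[a,b]$. Let $N>b-a$ and put $D=Nn^2[K:\Qp]$. There is a stack $Y^{\mu,\tau}$ of Kisin modules with descent datum of type $\tau$ and $p$-adic Hodge type $\leq\mu$, and a diagram
\[
\xymatrix{
& \tY^{\mu,\tau}\ar[dl]_{\pi^\mu}\ar[dr]^{\Psi^\mu} & \\
Y^{\mu,\tau} & & M(\mu).
}
\]
Here $M(\mu)$ is the Pappas--Zhu local model at the parahoric level given by $\tau$, and $\tY^{\mu,\tau}$ classifies objects of $Y^{\mu,\tau}$ with an eigenbasis modulo $E^N$. The following hold modulo every power of $p$.
\begin{enumerate}
\item $\tY^{\mu,\tau}$ is a scheme of finite type, and $Y^{\mu,\tau}$ is an Artin stack of finite type.
\item The maps $\pi^\mu$ and $\Psi^\mu$ are smooth and surjective of relative dimension $D$.
\item $\tY^{\mu,\tau}$ has a finite open cover, independent of the power of $p$, whose members are isomorphic over $M(\mu)$ to open subschemes of $M(\mu)\times\mathbb{A}^D$.
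\end{enumerate}
\end{thm}

Parts (1) and (2) contain Theorems 1.1 and 5.3 of \cite{CL}, together with the representability proved there in Theorem 4.7. Part (3) is a sharper statement, and it is the one we prove directly. We also verify, in Theorem \ref{hodge}, that $Y^{\mu,\tau}$ has the Hodge-theoretic description given in \cite[Theorem 5.13]{CL}.

\begin{rmk}
Here is the argument when $[a,b]=[0,h]$. In an eigenbasis, Frobenius is an element $A$ of a ring of matrices $\cA$, and $\Psi^\mu$ records the right ideal $I=A\cA$. Choose a linear complement $C$ of the left ideal $E^N\cA A$. By linear algebra alone, exactly one $g\in 1+E^N\cA$ satisfies $gA\in C$. By the contraction principle, exactly one satisfies $gA\phz(g)^{-1}\in C$. So a point of $\tY^{\mu,\tau}$ is locally just a point $I$ of $M(\mu)$ with a sufficiently general vector in $C\cap I$, and the spaces $C\cap I$ form a vector bundle.

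We use no result of \cite{CL} or \cite{PR}, no lifting criterion, no auxiliary level and no reduction of algebraicity to characteristic $p$. The only thing we take from the theory of local models is their definition.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. The dictionary between descent data and parahoric level is that of \cite{CL}; we use it in matrix form, as in \cite{LLHLM}. Describing lattice chains by modules over an order is classical, and our division step is a matrix form of Weierstrass division. The use of the contracting property of $\phz$ comes from \cite[Proposition 2.2]{PR}. Normal forms for Frobenius appear in rank two in \cite{Breuil,CDM}. The closest precedent is the theory of \emph{gauge bases} in \cite[\S 5.2]{LLHLM}, which gives smaller charts than ours, but requires $\tau$ to be generic. Our contribution is the choice of the linear slice $C$, which works for all $\tau$, an estimate for it that is valid in mixed characteristic, and the resulting vector bundle charts.
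\end{rmk}

\subsection{Overview of the paper}
Section \ref{sec:local} recalls the local model and embeds it in a scheme of right ideals. Section \ref{sec:kisin} translates Kisin modules into matrices. Section \ref{sec:charts} is the core of the proof: it establishes the normal form and builds the charts. Section \ref{sec:hodge} imposes the condition $\leq\mu$, deduces Theorem \ref{main}, and interprets the condition in characteristic zero.

\subsection{Notation}
Let $K_0$ be the maximal unramified subfield of $K$, with ring of integers $W$, Frobenius $\phz$ and degree $f$ over $\Qp$. Let $\pi_K$ be a uniformizer of $K$ and $E=E(u)\in W[u]$ its minimal polynomial over $K_0$. Put $d=p^f-1$, $L=K(\pi_L)$ with $\pi_L^d=\pi_K$, and $\Delta=\Gal(L/K)$. Define $\omega:\Delta\to W^\times$ by $\omega(\delta)=\delta(\pi_L)/\pi_L$. We always set $u=v^d$, so that $E$ is also the polynomial called $P(v)$ in \cite{CL}.

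Coefficients lie in the ring of integers $\La$ of a finite extension $F/\Qp$ with an embedding $\sigma_0:K_0\to F$. The embeddings $\sigma_j=\sigma_0\phz^{-j}$, for $j\in\Z/f\Z$, give $W\otimes\La=\prod_j\La$, where $W\otimes-$ is taken over $\Zp$. We omit the index $j$ when working in a single factor. We write $\Nilp_\La$ for the category of $\La$-algebras in which $p$ is nilpotent.

The type is $\tau=\bigoplus_{i=1}^n\chi_i$, for characters $\chi_i:\Delta\to\La^\times$ that need not be distinct. We write $\mu=(\mu_\psi)$, with $\psi$ running over the embeddings $K\to\overline F$ and $\mu_\psi\in\Z^n$ dominant. As in \cite{CL}, we assume that the conjugacy class of $\mu$ is defined over $F$. Multiplying Frobenius maps and lattices by $E^{-a}$ subtracts $a$ from every entry of $\mu$ and identifies the corresponding diagrams. We may therefore assume from now on that
\[
[a,b]=[0,h],\qquad N>h.
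\]
Numbered references to \cite{CL} are to its arXiv version.

\section{Local models}\label{sec:local}

We first recall the definition of $M(\mu)$ from \cite[Definition 2.14]{CL}, which follows \cite{PZ,Levin}. We then restate it in the form that we will use.

For each $j$, there are unique integers $0\leq a_i=a_i^{(j)}<d$ with $\chi_i=(\sigma_j\omega)^{a_i}$. For $1\leq k\leq n$, let $V_k=V_k^{(j)}\subset\La^n$ be spanned by the standard basis vectors $e_i$ with $a_i\leq a_k$. These submodules form a flag, possibly with repetitions. Its stabilizer is the parabolic $P_j$ of \cite{CL}, up to the permutation of the basis called an orientation there.

Let $\Gr$ be the projective $\La$-scheme whose $R$-points are the $(W\otimes R)[u]$-submodules
\[
E^h(W\otimes R)[u]^n\subset\cL\subset (W\otimes R)[u]^n
\]
such that $(W\otimes R)[u]^n/\cL$ is projective over $R$. Let $\Fl\to\Gr$ be the flag bundle that classifies, for each $j$, a flag $(\varepsilon_k)$ in $\cL^{(j)}/u\cL^{(j)}$ of the same type as $(V_k)$. When $p$ is invertible in $R$, so is $E(0)$, and hence $\cL^{(j)}/u\cL^{(j)}=R^n$. The flags $(V_k)$ therefore define a section $s:\Gr_F\to\Fl_F$.

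The Schubert variety $S(\mu)\subset\Gr_F$ is the reduced closed subscheme whose $\overline F$-points are the lattices with elementary divisors $\leq\mu_\psi$ at $u=\psi(\pi_K)$ for every $\psi$. The order here is the dominance order.

\begin{defn}
The \emph{local model} $M(\mu)$ is the scheme-theoretic closure of $s(S(\mu))$ in $\Fl$.
\end{defn}

Consider the $(W\otimes\La)[u]$-algebra $\cO=\prod_j\cO_j$, where
\[
\cO_j=\{X\in M_n(\La[u]) \mid u\text{ divides }X_{ik}\text{ whenever }a_i>a_k\}.
\]
Write $\cO_R=\cO\otimes_\La R$. The $\La$-module $\cO/E^m\cO$ is free of rank $mn^2[K:\Qp]$. The group
\[
\cP_N(R)=(\cO_R/E^N\cO_R)^\times
\]
is the complement of a hypersurface in $\mathbb{A}^D$, so it is smooth and affine of relative dimension $D$.

Let $Q(R)$ be the set of right ideals $I\subset\cO_R$ such that $E^h\in I$ and $\cO_R/I$ is projective over $R$. Then $Q$ is a closed subscheme of the union of the Grassmannians of $\cO/E^h\cO$, and $\cP_N$ acts on it by left multiplication. When $p$ is invertible in $R$, the element $u$ is a unit modulo $E^h$, so $\cO_R/E^h=M_n((W\otimes R)[u]/E^h)$. Taking the span of the columns thus identifies $Q_F$ with $\Gr_F$.

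\begin{prop}\label{ideals}
The local model $M(\mu)$ is isomorphic to the closure of $S(\mu)$ in $Q$, and this closure is stable under $\cP_N$.
\end{prop}

\begin{proof}
Work in one factor $j$. Let $\cN_k\subset R[u]^n$ be the preimage of $V_k\otimes R$, so that $\cO_R$ consists of the matrices whose $k$th column lies in $\cN_k$ for all $k$. For a point of $\Fl$, let $\cL_k\subset\cL$ be the preimage of $\varepsilon_k$. The quotients of $R[u]^n$ by $\cN_k$ and by $\cL_k$ are finite projective over $R$. Hence the conditions
\[
E^h\cN_k\subset\cL_k\subset\cN_k\qquad(1\leq k\leq n)
\]
define a closed subscheme $\Fl'\subset\Fl$. On $s(\Gr_F)$ we have $\cL_k=\cL\cap\cN_k$, so $\Fl'$ contains $M(\mu)$.

To a point of $\Fl'$, attach the set $I$ of matrices whose $k$th column lies in $\cL_k$ for all $k$. It is a right ideal of $\cO_R$, because $\cL_i\subset\cL_k$ if $a_i\leq a_k$, and $u\cL_i\subset\cL_k$ always. It contains $E^h$, and $\cO_R/I=\bigoplus_k\cN_k/\cL_k$ is projective. The ideal $I$ determines the $\cL_k$, the largest of which is $\cL$. So $\Fl'\to Q$ is a proper monomorphism, hence a closed immersion. Its composite with $s$ is the identification $\Gr_F=Q_F$, which proves the first claim.

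The generic fiber of $\cP_N$ preserves elementary divisors, and so preserves $S(\mu)$. Since $\cP_N\times M(\mu)$ is flat over $\La$, the second claim follows.
\end{proof}

From now on we regard $M(\mu)$ as a closed subscheme of $Q$.

\section{Kisin modules with descent data}\label{sec:kisin}

In this section and the next, $R$ lies in $\Nilp_\La$, and we view $\La$-schemes as functors on this category.

Put $\fS_R=(W\otimes R)[\![v]\!]$. Extend $\phz$ to $\fS_R$, linearly over $R$, by $\phz(v)=v^p$. Let $\delta\in\Delta$ fix the coefficients and send $v$ to $\omega(\delta)v$. These operations commute. The element $E$ is $\Delta$-invariant and differs from a power of $v$ by a nilpotent. It is therefore a non-zero-divisor, and it defines the $v$-adic topology. We also have
\begin{equation}\label{frobE}
\phz(E)\equiv E^p \pmod{pW[u]}.
\end{equation}

\begin{defn}
An object of $Y^{[0,h],\tau}(R)$ is a finite projective $\fS_R$-module $\fM$ with a semilinear action of $\Delta$ and an equivariant linear map $\phi:\phz^*\fM\to\fM$, such that:
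\begin{enumerate}
\item $\phi$ is injective and its cokernel is killed by $E^h$;
\item Zariski locally on $\Spec R$, there is an equivariant isomorphism $\fM/v\fM\cong(W\otimes R)\otimes_\La\tau$.
\end{enumerate}
An \emph{eigenbasis} of $\fM$, or of a quotient of $\fM$ by an ideal, is a basis $(f_1,\dots,f_n)$ with $\delta(f_i)=\chi_i(\delta)f_i$ for all $\delta$. An object of $\tY^{[0,h],\tau}(R)$ is an $\fM$ as above together with an eigenbasis of $\fM/E^N\fM$.
\end{defn}

Both are fpqc stacks. Indeed, finite projective $\fS_R$-modules and their morphisms, including $\phi$ and $E^h\phi^{-1}$, descend by descending them modulo each power of $v$. Condition (2) only prescribes the ranks of the isotypic parts of $\fM/v\fM$.

Since $|\Delta|$ is invertible in $R$, eigenvectors lift along equivariant surjections. By Nakayama's lemma, an eigenbasis modulo $v$ or modulo $E^N$ therefore lifts to an eigenbasis of $\fM$. In particular, eigenbases exist Zariski locally on $\Spec R$.

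A linear map between modules with eigenbases is equivariant exactly when its matrix lies in the ring
\[
\cA_R=\{X\in M_n(\fS_R)\mid \delta(X_{ik})=\chi_i(\delta)^{-1}\chi_k(\delta)X_{ik}\text{ for all }\delta,i,k\}.
\]
This ring is stable under applying $\phz$ to the entries. In the factor $j$, the condition on $X_{ik}$ says that it lies in $R[\![v]\!]\cap v^{a_k-a_i}R(\!(u)\!)$. As $|a_k-a_i|<d$, the conjugation
\begin{equation}\label{conj}
(X_{ik})\longmapsto(v^{a_i-a_k}X_{ik})
\end{equation}
identifies $\cA_R$ with the $u$-adic, or equivalently $E$-adic, completion of $\cO_R$. We make this identification throughout. Thus $\cA_R/E^m=\cO_R/E^m$, and we can view points of $Q$ as right ideals of $\cA_R$. Put
\[
Z(R)=\{A\in\cA_R\mid E^h\in A\cA_R\},\qquad \Gamma_R=1+E^N\cA_R .
\]
The ring $\cA_R[1/E]$ is a full matrix ring over a commutative ring. So any $A\in Z(R)$ is invertible in it, and $E^hA^{-1}\in\cA_R$.

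\begin{prop}\label{dictionary}
The groupoid $\tY^{[0,h],\tau}(R)$ is equivalent to the groupoid of the action
\[
g\star A=gA\phz(g)^{-1}
\]
of $\Gamma_R$ on $Z(R)$. The forgetful map $\pi:\tY^{[0,h],\tau}\to Y^{[0,h],\tau}$ is a $\cP_N$-torsor.
\end{prop}

\begin{proof}
If $\beta$ is an eigenbasis of $\fM$, then $1\otimes\beta$ is one of $\phz^*\fM$. The matrix $A$ of $\phi$ thus lies in $\cA_R$, and condition (1) says that $A\in Z(R)$. Every element of $Z(R)$ arises in this way. The other eigenbases are the $\beta g^{-1}$ with $g\in\cA_R^\times$, and they give the matrices $g\star A$. We have $\beta g^{-1}\equiv\beta$ modulo $E^N$ if and only if $g\in\Gamma_R$. Both claims follow, because eigenbases modulo $E^N$ lift, eigenbases exist locally, and $\cA_R^\times/\Gamma_R=\cP_N(R)$.
\end{proof}

\begin{lemma}\label{projective}
For $A\in Z(R)$, the $R$-modules $\cA_R/E^N\cA_RA$ and $\cA_R/A\cA_R$ are finite projective, and their formation commutes with base change.
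\end{lemma}

\begin{proof}
Let $B=E^NA$ and $B'=E^hA^{-1}$, so that $BB'=B'B=E^{N+h}$. Right multiplication by $B$ gives an exact sequence
\[
0\to\cA_R/\cA_RB'\to\cA_R/E^{N+h}\cA_R\to\cA_R/\cA_RB\to0.
\]
The middle term is finite free over $R$. The outer terms are cokernels of endomorphisms of it, so they are finitely presented and commute with base change. The same sequence is exact with $R$ replaced by any $R$-algebra. Hence the last term is flat, and so projective. For $\cA_R/A\cA_R$, use left multiplication by $A$ and $E^h$ in place of $E^{N+h}$.
\end{proof}

By the lemma, $A\cA_R$ is a point of $Q(R)$. For $g\in\cA_R^\times$ we have $(g\star A)\cA_R=gA\cA_R$, and this equals $A\cA_R$ if $g\in\Gamma_R$, since $N\geq h$. We obtain a $\cP_N$-equivariant morphism
\[
\Psi:\tY^{[0,h],\tau}\to Q,\qquad A\mapsto A\cA_R .
\]

\begin{rmk}
This is the map of \cite[\S4]{CL}. In the factor $j$, let $m$ be an index with $a_m$ maximal. The $\chi_m$-isotypic part of $\fM$ has the $R[\![u]\!]$-basis $(v^{a_m-a_i}f_i)_i$, and similarly for $\phz^*\fM$. In these bases the matrix of $\phi$ is the conjugate \eqref{conj} of $A$. Multiplication by $v^{a_m-a_k}$ carries the $\chi_k$-isotypic part onto the completion of $\cN_k$. The lattice chain attached to $\fM$ in \cite{CL} is therefore $(A\cN_k)_k$, which corresponds to $A\cA_R$ under Proposition \ref{ideals}.
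\end{rmk}

\section{Normal forms and smooth charts}\label{sec:charts}

Fix finitely many elements of $\cO$ that lift a $\La$-basis of $\cO/E^{N+h}\cO$. A \emph{slice} is the $\La$-span $C$ of a subset of these elements. There are finitely many slices. We write $C_R=C\otimes_\La R\subset\cA_R$.

\begin{defn}
An element $A\in Z(R)$ is \emph{$C$-regular} if
\[
\cA_R=C_R\oplus E^N\cA_RA .
\]
\end{defn}

\begin{lemma}\label{open}
Let $A\in Z(R)$.
\begin{enumerate}
\item Being $C$-regular is an open condition on $\Spec R$. The resulting open sets cover $\Spec R$ as $C$ varies.
\item If $A$ is $C$-regular and $g,g'\in\Gamma_R$, then $gA\phz(g')$ is $C$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Regularity says that $C_R\to\cA_R/E^N\cA_RA$ is an isomorphism. By Lemma \ref{projective} this is an open condition, which can be tested on residue fields. The target is a quotient of $\cO_R/E^{N+h}$, so over a field some subset of our chosen elements is a basis of it. This proves (1).

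For (2) we may assume, by (1), that $pR=0$. Then \eqref{frobE} gives $A\phz(g')A^{-1}\in1+E^{pN-h}\cA_R\subset\cA_R^\times$. So $gA\phz(g')$ and $A$ generate the same left ideal.
\end{proof}

\begin{prop}[Normal form]\label{normal}
If $A\in Z(R)$ is $C$-regular, there is exactly one $g\in\Gamma_R$ with $g\star A\in C_R$.
\end{prop}

\begin{proof}
We omit the subscript $R$. If $B$ is $C$-regular, we can divide by $B$ with remainder in $C$: there is a unique additive map $q_B:\cA\to E^N\cA$ such that
\[
X-q_B(X)B\in C\qquad\text{for all }X\in\cA.
\]
In particular $1-q_B(B)$ is the only element $t\in\Gamma$ with $tB\in C$.

For $g\in\Gamma$, the element $B_g=A\phz(g)^{-1}$ is $C$-regular by Lemma \ref{open}. Let $T(g)$ be the element of $\Gamma$ with $T(g)B_g\in C$. We must show that $T:\Gamma\to\Gamma$ has exactly one fixed point, and we do so by showing that it is a contraction.

Give $E$ weight $1$ and $p$ weight $p$. That is, for $k\geq0$ consider the two-sided ideals
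\[
J_k=\sum_{i,l\geq0,\ pi+l\geq k}p^iE^l\cA .
\]
We have $J_0=\cA$ and $J_kJ_{k'}\subset J_{k+k'}$. Since $p$ is nilpotent, the $J_k$ define the $E$-adic topology. So $\Gamma$ is complete and separated for the filtration by the $E^NJ_k$. We need two estimates.

First, $\phz(E)\in J_p$ by \eqref{frobE}, and hence $\phz(J_k)\subset J_k$. As $pN\geq2N>N+h$, this gives
\begin{equation}\label{est1}
\phz(E^NJ_k)\subset J_{pN+k}\subset J_{N+h+k+1}.
\end{equation}
Second, for every $C$-regular $B$ and every $k\geq0$,
\begin{equation}\label{est2}
q_B(J_{N+h+k})\subset E^NJ_k .
\end{equation}
To see this, take $X\in p^iE^l\cA$ with $pi+l\geq N+h+k$. If $l\geq N+h$, the division is exact, and $q_B(X)=XB^{-1}\in p^iE^{l-h}\cA\subset E^NJ_k$. If $l<N+h$, then $pi>k$, and $q_B(X)\in p^iE^N\cA\subset E^NJ_k$.

Now let $g,g'\in\Gamma$ with $g-g'\in E^NJ_k$. By \eqref{est1},
\[
B_{g'}-B_g=A\,\phz(g')^{-1}\,\phz(g-g')\,\phz(g)^{-1}\in J_{N+h+k+1}.
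\]
In the identity
\[
T(g')(B_{g'}-B_g)=\bigl(T(g')B_{g'}-T(g)B_g\bigr)+\bigl(T(g)-T(g')\bigr)B_g ,
\]
the first term on the right lies in $C$, and $T(g)-T(g')\in E^N\cA$. So the identity is the division of the left side by $B_g$. By \eqref{est2},
\[
T(g)-T(g')=q_{B_g}\bigl(T(g')(B_{g'}-B_g)\bigr)\in E^NJ_{k+1}.
\]
Thus $T$ is a contraction. The sequence $T^m(1)$ converges to its unique fixed point.
\end{proof}

\begin{exam}
Take $K=\Qp$, $n=1$, $h=0$ and $E=u+p$. Let $C$ be the space of polynomials of degree less than $N$. Proposition \ref{normal} says that each $\star$-orbit of $\Gamma_R$ in $R[\![u]\!]^\times$ contains exactly one element of $C_R$. If $p^N\neq0$ in $R$, then $\phz(1+E^N)\notin\Gamma_R$, so the $\star$-orbits are not the cosets of $\Gamma_R$. Straightening fails at this level, but the two actions still have a common slice.
\end{exam}

By Lemma \ref{open}, the objects with $C$-regular matrix form an open substack $\tY_C\subset\tY^{[0,h],\tau}$, and the $\tY_C$ cover $\tY^{[0,h],\tau}$. Let $Q_C\subset Q$ be the open subscheme where $C_R\to\cO_R/I$ is surjective. The kernels $C_R\cap I$ form a vector bundle $\mathbb{V}_C\to Q_C$. The $R$-points of $\mathbb{V}_C$ are the pairs $(I,A)$ with $I\in Q_C(R)$ and $A\in C_R\cap I$.

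\begin{thm}\label{charts}
The restriction of $\Psi$ to $\tY_C$ factors as an open immersion $\tY_C\to\mathbb{V}_C$ followed by the projection to $Q$. The bundle $\mathbb{V}_C$ has rank $D$ along the image of $\tY_C$.
\end{thm}

\begin{proof}
By Propositions \ref{dictionary} and \ref{normal}, the groupoid $\tY_C(R)$ is equivalent, naturally in $R$, to the \emph{set} of $C$-regular elements of $Z(R)\cap C_R$. For such an element $A$ we have $E^N\cA_RA\subset E^h\cA_R\subset A\cA_R$, so $A\cA_R\in Q_C(R)$. Therefore $A\mapsto(A\cA_R,A)$ identifies $\tY_C$ with the subfunctor of $\mathbb{V}_C$ on which
\begin{enumerate}
\item[(i)] $A\cA_R=I$, which forces $A\in Z(R)$; and
\item[(ii)] $A$ is $C$-regular.
\end{enumerate}
The ideal $I$ is a finite $R[\![u]\!]$-module, and $E^{h+1}\cA_R\subset EI$. By Nakayama's lemma, (i) holds if and only if left multiplication by $A$ gives a surjection
\[
\cA_R/E^{h+1}\cA_R\to I/E^{h+1}\cA_R .
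\]
These are finite projective $R$-modules compatible with base change, so (i) is an open condition. Given (i), condition (ii) is open by Lemma \ref{open}.

We compute the rank when $R$ is a field. It is
\[
\dim\cA_R/E^N\cA_RA-\dim\cA_R/A\cA_R .
\]
Both $\cA_RA$ and $A\cA_R$ have codimension $n\sum_j\operatorname{ord}_u\det A^{(j)}$ in $\cA_R$. So the rank is $\dim\cA_RA/E^N\cA_RA=\dim\cA_R/E^N\cA_R=D$.
\end{proof}

\section{$p$-adic Hodge type}\label{sec:hodge}

We now cut out the locus of type $\leq\mu$, in the same way as \cite[\S5]{CL}.

\begin{defn}
Let $\tY^{\mu,\tau}=\tY^{[0,h],\tau}\times_QM(\mu)$. This closed substack is $\cP_N$-stable by Proposition \ref{ideals}. It therefore descends along the torsor $\pi$ to a closed substack $Y^{\mu,\tau}\subset Y^{[0,h],\tau}$. We write $\pi^\mu$ and $\Psi^\mu$ for the restrictions of $\pi$ and $\Psi$.
\end{defn}

Concretely, $\fM$ lies in $Y^{\mu,\tau}$ when $A\cA_R\in M(\mu)(R)$ for the matrix $A$ of $\phi$ in any local eigenbasis. In particular $Y^{\mu,\tau}$ does not depend on $N$.

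\begin{proof}[Proof of Theorem \ref{main}]
Pull Theorem \ref{charts} back along $M(\mu)\to Q$, and trivialize each $\mathbb{V}_C$ on a finite open cover of $Q_C$. This covers the stack $\tY^{\mu,\tau}$ by finitely many open subfunctors of $M(\mu)\times\mathbb{A}^D$, which proves (3). It follows that, modulo any power of $p$, the stack $\tY^{\mu,\tau}$ is a scheme of finite type and $\Psi^\mu$ is smooth of relative dimension $D$.

The map $\pi^\mu$ is a torsor under the smooth affine group $\cP_N$, so it is smooth and surjective of relative dimension $D$. Hence $Y^{\mu,\tau}=[\tY^{\mu,\tau}/\cP_N]$ is an Artin stack of finite type modulo any power of $p$.

It remains to see that $\Psi^\mu$ is surjective. Take a point of $M(\mu)$ over a field $\kappa$ of characteristic $p$, with lattices $\cL_k$ and ideal $I$. In each factor, choose a $\kappa[\![u]\!]$-basis of the completion of $\cL$ which carries the flag $(V_k)$ to $(\varepsilon_k)$. Its matrix $A$ satisfies $A\cN_k=\cL_k$ after completion, for all $k$. So $I=A\cA_\kappa$, and $A\in Z(\kappa)$ gives a preimage.
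\end{proof}

\subsection{Generic fiber}
We finish by checking that the condition just imposed is a bound on the $p$-adic Hodge type.

Let $R$ be a complete local Noetherian $\La$-algebra with finite residue field and maximal ideal $\mathfrak{m}$. An $R$-point of one of our stacks means a compatible system of points over the rings $R/\mathfrak{m}^k$. Its limit is a free $\fS_R$-module $\fM$ with Frobenius and descent datum.

Let $x:R\to F'$ be a $\La$-algebra map to a finite extension of $F$. We enlarge $F'$ so that it contains all conjugates of $L$. The map $x$ lands in the ring of integers $\La'$, and we put $\fM_x=(\fM\otimes_{\fS_R}\fS_{\La'})[1/p]$. The quotient
\[
\cD_x=\phz^*\fM_x/E\phz^*\fM_x
\]
is a module over $L\otimes_{\Qp}F'=\prod_{\psi':L\to F'}F'$. It is filtered by the images $\Fil^i\cD_x$ of the submodules $\phi^{-1}(E^i\fM_x)$. We say that $\fM_x$ has \emph{$p$-adic Hodge type} $\lambda=(\lambda_\psi)$ if, for every $\psi'$ and $i$, the dimension of $\gr^i\cD_{x,\psi'}$ is the number of entries of $\lambda_{\psi'|_K}$ equal to $i$.

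\begin{thm}\label{hodge}
Suppose that $R$ is reduced and flat over $\La$. Then $\fM\in Y^{[0,h],\tau}(R)$ lies in $Y^{\mu,\tau}(R)$ if and only if $\fM_x$ has $p$-adic Hodge type $\leq\mu$ for every $x$.
\end{thm}

\begin{proof}
Choose compatible eigenbases over the rings $R/\mathfrak{m}^k$, and let $A$ be the limit of the matrices of $\phi$. The cokernel of left multiplication by $A$ on $\cO_R/E^h$ is free modulo every $\mathfrak{m}^k$, by Lemma \ref{projective}, and so it is free. It defines a point $I\in Q(R)$, and $\fM$ lies in $Y^{\mu,\tau}(R)$ if and only if $I\in M(\mu)(R)$.

The ring $R$ embeds in $R[1/p]$, which is reduced and Jacobson and whose closed points have residue fields finite over $F$. So the maps $x$ are jointly injective on $R$. Consequently $I\in M(\mu)(R)$ if and only if $I_x\in S(\mu)(F')$ for all $x$.

Fix $x$, and let $\psi':L\to F'$ extend $\psi$. The completion of $\fS_{\La'}[1/p]$ at $\psi'$ is the discrete valuation ring
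\[
F'[\![v-\psi'(\pi_L)]\!]=F'[\![u-\psi(\pi_K)]\!],
\]
in which $E$ is a uniformizer and $v$ is a unit. The conjugation \eqref{conj} does not change elementary divisors over this ring. So the lattice given by $I_x$ and the map $\phi$ have the same elementary divisors $\lambda_\psi=(\lambda_1,\dots,\lambda_n)$ there. In suitable bases of its source and target, $\phi$ is the diagonal matrix with entries $E^{\lambda_k}$. Then $\Fil^i\cD_{x,\psi'}$ is spanned by the basis vectors with $\lambda_k\geq i$. Hence $\fM_x$ has Hodge type $(\lambda_\psi)_\psi$, and this is $\leq\mu$ exactly when $I_x\in S(\mu)(F')$.
\end{proof}

\begin{thebibliography}{LLHLM}

\bibitem[Ba]{Bartlett} R. Bartlett, \emph{Degenerating products of flag varieties and applications to the Breuil--M\'ezard conjecture}, arXiv:2108.04094.

\bibitem[Br]{Breuil} C. Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\GL_2$}, J. Reine Angew. Math. \textbf{692} (2014), 1--76.

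\bibitem[CDM]{CDM} X. Caruso, A. David and A. M\'ezard, \emph{Un calcul d'anneaux de d\'eformations potentiellement Barsotti--Tate}, arXiv:1402.2616.

\bibitem[CEGS]{CEGS} A. Caraiani, M. Emerton, T. Gee and D. Savitt, \emph{Local geometry of moduli stacks of two-dimensional Galois representations}, arXiv:2207.14337.

\bibitem[CL]{CL} A. Caraiani and B. Levin, \emph{Kisin modules with descent data and parahoric local models}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 181--213; arXiv:1510.07503.

\bibitem[Hj]{Hjelle} E. O. Hjelle, \emph{The moduli stack of Breuil--Kisin modules with descent data for reductive groups}, arXiv:2506.11910.

\bibitem[Ki]{Kisin} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. (2) \textbf{170} (2009), 1085--1180.

\bibitem[Le]{Levin} B. Levin, \emph{Local models for Weil-restricted groups}, Compos. Math. \textbf{152} (2016), 2563--2601.

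\bibitem[LHMM]{LHMM} B. V. Le Hung, A. M\'ezard and S. Morra, \emph{Local model theory for non-generic tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

\bibitem[LLHLM]{LLHLM} D. Le, B. V. Le Hung, B. Levin and S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023), 1277--1488.

\bibitem[PR]{PR} G. Pappas and M. Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. \textbf{9} (2009), 625--663.

\bibitem[PZ]{PZ} G. Pappas and X. Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013), 147--254.

\end{thebibliography}

\end{document}
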